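\documentclass[DIV9,a4paper,final]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{lmodern}
\usepackage{booktabs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\qed}{\hspace*{\fill}\ensuremath{\blacksquare}}
\newenvironment{proof}{\pagebreak[3]\noindent\textbf{Proof.}}{\qed\pagebreak[3]\medskip}

\setlist{itemsep=1pt,parsep=0pt,topsep=2pt}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\os}[1]{\left\{#1\right\}}
\newcommand{\bigO}[1]{\mathcal{O}(#1)}
\newcommand{\autA}{\mathcal{A}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rt}{\operatorname{rt}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\mF}{\mathsf{F}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\mK}{\mathsf{K}}

\title{Tight Bounds for Synchronizing Terms over Fixed Alphabets}
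\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\vspace{-15mm}
\begin{abstract}
  \noindent
  {\sffamily\normalsize\bfseries{Abstract.}} \
  A term synchronizes a deterministic tree automaton if the state at its root
  does not depend on the states at its leaves. For automata with $n$ states,
  the least height of such a term is known to be at most $2^n-n-1$. Over
  alphabets of constant size, the best lower bound so far was subexponential.
  We close this gap by showing that two symbols, of ranks $2$ and $7$, suffice
  to force height $(1-o(1)) \cdot 2^n$ and doubly exponential size. Over a fixed
  alphabet with symbols of rank at most two, we obtain height
  $2^{n-\bigO{\sqrt{n}}}$. We also show that the upper bound is attained
  exactly, for every $n \ge 2$, if the alphabet may depend on $n$.
\end{abstract}

\section{Introduction}

A word synchronizes a deterministic automaton if it leads all states to one and
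the same state. \v{C}ern\'y constructed automata with $n$ states whose shortest
synchronizing words have length $(n-1)^2$~\cite{Cerny64}, and it is conjectured
that this is the worst case. A cubic upper bound follows from results of Pin
and Frankl~\cite{Pin83,Frankl82}; see~\cite{Szykula26} for a recent survey.

For bottom-up tree automata, words are replaced by terms with a separate
variable at every leaf~\cite{PlachyJanousek20}. The \emph{reset threshold} is
the least height of a term whose value is independent of the values of its
variables. Bla\v{z}ej, Janou\v{s}ek and Plach\'y proved that the reset
threshold is at most $2^n-n-1$~\cite{BlazejEtAl23}. They also gave automata with
reset threshold $\Theta(2^{n-\sqrt{n}})$ over an alphabet of linear size, and
with reset threshold $2^{n-1}-1$ over an alphabet of quadratic size. Much less
is known when the alphabet is fixed. Herrmann and M\"orbitz recently improved
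the lower bound for this case from quadratic to
$e^{(1+o(1))\sqrt{n \ln n}}$, and they left open whether it can be made
exponential~\cite{HerrmannMoerbitz26}.

We answer this question and determine the asymptotic worst case, including the
leading constant. Over a fixed alphabet with two symbols, the reset threshold
can be $(1-\bigO{1/\log n}) \cdot 2^n$. This also exceeds the earlier lower
bounds for growing alphabets. Two symbols are necessary, since a single symbol
only yields a linear reset threshold. One of our two symbols has rank $7$. We
therefore give a second construction which uses a fixed alphabet of unary and
binary symbols and achieves $2^{n-\bigO{\sqrt{n}}}$. In addition, we show that
$2^n-n-1$ is the exact maximum over all alphabets.

Herrmann and M\"orbitz use a binary symbol as a guard, and so do we in
Section~\ref{sec:binary}. Guards can simulate a partial word automaton: for each
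letter $a$, let $f_a(x,u)$ be the $a$-successor of $x$ if it exists, and $u$
otherwise. A short induction shows that the reset threshold is then the length
of a shortest carefully synchronizing word. Together with the examples
in~\cite{BondtDonZantema19}, this already gives an exponential bound. However,
that approach cannot get beyond $\bigO{(3+\varepsilon)^{n/3}}$, see~\cite{Rystsov80}.

In order to reach the base $2$, we regard a set of states as a counter, as is
customary for nondeterministic word automata, see e.g.~\cite{Ryzhikov24}. This
causes two difficulties. First, the nondeterminism has to be drawn from
additional arguments of an operation, and nothing prevents a term from plugging
a small set into such an argument and thereby skipping ahead. Second, the
counter needs polynomially many different instructions, so the current
instruction has to be selected by further subterms. Reserving even a single
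state for either purpose would halve the number of counter values. We solve
both problems by using only properties which almost all sets of states have.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Terms.}

A \emph{ranked alphabet} is a finite set of symbols, each of which has a rank.
A \emph{term} is either the placeholder $\square$ or an expression
$f(t_1,\dots,t_k)$ where $f$ is a symbol of rank $k \ge 1$ and the $t_i$ are
terms. Every occurrence of $\square$ stands for a variable of its own and is
called a \emph{leaf}. The \emph{height} of $\square$ is $0$, and the height of
$f(t_1,\dots,t_k)$ is one more than the maximal height of the $t_i$.

\paragraph{Synchronization.}

An \emph{automaton} $\autA$ consists of a finite set $Q$ of states and an
operation $f \colon Q^k \to Q$ for every symbol $f$ of rank $k$. Final states
and symbols of rank $0$ play no role for our problem, so we omit them. We always
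write $n = \abs{Q}$ and assume $n \ge 2$. Operations are extended to sets by
\[
  f(X_1,\dots,X_k) = \os{f(x_1,\dots,x_k) \mid x_1 \in X_1, \dots, x_k \in X_k}.
\]
The \emph{image} of a term is given by $\im(\square) = Q$ and
$\im(f(t_1,\dots,t_k)) = f(\im(t_1),\dots,\im(t_k))$. A term is
\emph{synchronizing} if its image is a singleton; this is called strong
synchronization in~\cite{BlazejEtAl23}. If such a term exists, then $\autA$ is
\emph{synchronizing}, and its \emph{reset threshold} $\rt(\autA)$ is the least
height of a synchronizing term. The first part of the following proposition is
from~\cite{BlazejEtAl23}.

\begin{proposition}
  \label{prop:upper}
  Every synchronizing automaton satisfies $\rt(\autA) \le 2^n-n-1$. If there is
  only one symbol, then $\rt(\autA) \le n-1$.
\end{proposition}
\begin{proof}
  Let $r = \rt(\autA)$ and let $I_h$ be the set of images of terms of height at
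  most $h$. Since $I_h$ determines $I_{h+1}$, the chain
  $I_0 \subseteq \dots \subseteq I_r$ is strictly increasing. Thus, $I_{r-1}$
  has at least $r$ members. Each of them is one of the $2^n-n-1$ subsets of $Q$
  with two or more elements.

  If $f$ is the only symbol, let $X_0 = Q$ and $X_{h+1} = f(X_h,\dots,X_h)$.
  This chain is decreasing, and it is constant from $X_{n-1}$ on. The set $X_h$
  is the image of a term of height $h$, and by induction it is contained in the
  image of every term of height at most $h$. Hence, $X_{n-1}$ is a singleton.
\end{proof}

\paragraph{Relations.}

By a \emph{relation} $R$ we mean a map which assigns a non-empty set
$xR \subseteq Q$ to every $x \in Q$. We let $XR = \bigcup_{x \in X} xR$. The
relation is \emph{constant with value $Z$} if $xR = Z$ for all $x$. Relations,
and more generally set-valued operations, can be simulated with the help of
extra arguments, as long as these arguments offer enough choices.

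\begin{lemma}
  \label{lem:choice}
  Let $\varphi \colon Q^\ell \to I$ be a map into a finite set $I$ with
  $\abs{I} \ge n$. Let $k \ge 0$ and let $F$ assign a non-empty subset of $Q$
  to every tuple in $Q^k$. Then there is an operation
  $f \colon Q^{k+\ell} \to Q$ such that
  \[
    f(X_1,\dots,X_k,U_1,\dots,U_\ell) =
    \bigcup_{x \in X_1 \times \dots \times X_k} F(x)
  \]
  for all sets $X_i, U_i \subseteq Q$ with
  $\varphi(U_1 \times \dots \times U_\ell) = I$.
\end{lemma}
\begin{proof}
  Choose a surjection $\pi_x \colon I \to F(x)$ for each $x \in Q^k$ and let
  $f(x,u) = \pi_x(\varphi(u))$.
\end{proof}

For a finite set $W$ of non-negative integers, we write
$\val(W) = \sum_{i \in W} 2^i$. All logarithms are to the base $2$.

\section{Attaining the general upper bound}
\label{sec:exact}

We begin with the easier situation in which both the number of symbols and
their ranks may depend on $n$. Here, Lemma~\ref{lem:choice} can be applied with
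arbitrary sets of size at least two as extra arguments. It only remains to count
downwards in binary while jumping over the singletons.

Let $Q = \os{0,\dots,n-1}$ and $r = 2^n-n-1$. We list the subsets of $Q$ with at
least two elements by decreasing value as $X_0,\dots,X_{r-1}$. In particular,
$X_0 = Q$ and $X_{r-1} = \os{0,1}$. We also let $X_r = \os{0}$. For
$1 \le i < n$ and $1 \le j < k < n$, we define the relations
\begin{gather*}
  x\alpha_i =
  \begin{cases}
    Q & \text{if } x < i, \\
    \os{0,\dots,i-1} & \text{if } x = i, \\
    \os{x} & \text{if } x > i,
  \end{cases}
  \qquad
  x\beta_{jk} =
  \begin{cases}
    \os{j,k} & \text{if } x = 0, \\
    \os{x} & \text{otherwise,}
  \end{cases}
  \\
  x\gamma_i =
  \begin{cases}
    \os{0,\dots,i-1} & \text{if } x \in \os{0,i}, \\
    Q & \text{otherwise.}
  \end{cases}
\end{gather*}

\begin{lemma}
  \label{lem:binarycounter}
  Let $0 \le t < r$. Each of the above relations maps $X_t$ to one of the sets
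  $X_0,\dots,X_{t+1}$, and at least one of them maps $X_t$ to $X_{t+1}$.
\end{lemma}
\begin{proof}
  Let $X = X_t$. We have $X\alpha_i = Q$ if $\min X < i$, and $X\alpha_i = X$ if
  $\min X > i$. If $\min X = i$, then $X\alpha_i$ has value $\val(X)-1$ and at
  least two elements, so it is $X_{t+1}$.

  If $0 \notin X$, then $X\beta_{jk} = X$. If $\os{0,j,k} \subseteq X$, then
  $X\beta_{jk} = X \setminus \os{0} = X_{t+1}$. In the remaining case,
  $X\beta_{jk}$ contains $j$ and $k$ and has a larger value than $X$.

  Finally, $X\gamma_i = Q$ unless $X = \os{0,i}$, and in that case
  $X\gamma_i = \os{0,\dots,i-1}$. This set is $X_{t+1}$: for $i = 1$ this holds
  by definition, and for $i \ge 2$ the only set with a value in between is the
  singleton $\os{i}$.

  For the second claim, we use $\alpha_{\min X}$ if $0 \notin X$, a suitable
  $\beta_{jk}$ if $0 \in X$ and $\abs{X} \ge 3$, and $\gamma_i$ if
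  $X = \os{0,i}$.
\end{proof}

\begin{theorem}
  \label{thm:exact}
  For every $n \ge 2$, there is a synchronizing automaton with $n$ states and
  $\bigO{n^2}$ symbols of rank at most $2n$ whose reset threshold is $2^n-n-1$.
\end{theorem}
\begin{proof}
  Choose a prime $p$ with $n \le p \le 2n$ and let
  $\varphi \colon Q^{p-1} \to \mathbb{Z}/p\mathbb{Z}$ be the sum modulo $p$. The
  Cauchy--Davenport theorem~\cite{Davenport35} states that
  $\abs{A+B} \ge \min(p, \abs{A}+\abs{B}-1)$ for non-empty
  $A, B \subseteq \mathbb{Z}/p\mathbb{Z}$. Therefore, $\varphi$ is surjective on
  every product of $p-1$ sets of size at least two. By Lemma~\ref{lem:choice},
  each of the above relations $R$ yields an operation $f_R$ of rank $p$ with
  $f_R(X,U_1,\dots,U_{p-1}) = XR$ whenever all $U_i$ have at least two elements.

  Consider the automaton with these operations. By
  Lemma~\ref{lem:binarycounter} and induction on $h$, the image of a term of
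  height $h \le r$ is one of $X_0,\dots,X_h$. Thus, no term of height less than
  $r$ is synchronizing. Conversely, by using $\square$ for all extra arguments,
  we obtain a term of height $h$ with image $X_h$ for each $h \le r$.
\end{proof}

\section{Counting through almost all subsets}
\label{sec:counter}

With symbols of bounded rank, the extra arguments must be larger than in the
previous section. We therefore construct a counter whose values are spread over
the entire state set. It omits a vanishing fraction of the subsets, and some of
the omitted sets will be used for selecting instructions. In this section and
the next one, $n$ is sufficiently large and
\[
  b = \lceil \log n \rceil, \qquad
  K = \bigl\lfloor \tfrac12 \sqrt{\log n} \bigr\rfloor .
\]
Note that $K(K+1) \le \frac12 \log n$.

We partition $Q$ into \emph{blocks} $B_1,\dots,B_{m+1}$. The last block is a
disjoint union
\[
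  B_{m+1} = C_0 \cup \dots \cup C_{K-1} \cup C_*
\]
of $K+1$ sets of size $K$. Each of the other blocks has size $b$ or $b+1$. This
is possible because at least $b^2$ states remain. We have $m \le n/b$ and
$m^2 \ge n$. For $0 \le z < K$, we fix a state $h_z \in C_{(z+1) \bmod K}$.

For $j \le m$, the \emph{digits} of $B_j$ are its non-empty subsets. The
\emph{digits} of $B_{m+1}$ are those subsets $D \subseteq B_{m+1}$ which satisfy
the following conditions:
\begin{enumerate}[label=(\roman*)]
  \item None of the sets $C_0,\dots,C_{K-1}$ is contained in $D$.
  \item $D$ intersects $C_*$.
  \item $D$ contains at least one of the states $h_0,\dots,h_{K-1}$.
\end{enumerate}
We list the digits of each block by non-increasing cardinality, with ties broken
arbitrarily. Thus, if one digit is a proper subset of another, then it comes
later in the list.

A \emph{counter value} is a set $S \subseteq Q$ such that $S \cap B_j$ is a digit
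for every $j$. Let $S_1,\dots,S_M$ be the counter values in lexicographic order,
where $B_1$ is the least significant block and $B_{m+1}$ is the most significant
one.

\begin{lemma}
  \label{lem:many}
  We have $M \ge (1-\bigO{1/\log n}) \cdot 2^n$.
\end{lemma}
\begin{proof}
  A uniformly random subset of $Q$ misses one of the blocks $B_1,\dots,B_m$ with
  probability at most $m 2^{-b} \le 1/b$. Its intersection with $B_{m+1}$
  violates (i) with probability at most $K2^{-K}$, and it violates each of (ii)
  and (iii) with probability $2^{-K}$. The sum of these bounds is in
  $\bigO{1/\log n}$.
\end{proof}

We now define relations $R_0,\dots,R_M$ for operating the counter. The relation
$R_0$ is constant with value $S_1$. For $1 \le t < M$, let $j$ be minimal such
that $S_t \cap B_j$ is not the last digit of $B_j$, and let
$L = B_1 \cup \dots \cup B_j$. Then $S_{t+1}$ arises from $S_t$ by advancing the
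digit of $B_j$ and resetting each lower block to its first digit. We set
\[
  xR_t =
  \begin{cases}
    Q & \text{if } x \in (L \cup B_{m+1}) \setminus S_t, \\
    S_{t+1} \cap L & \text{if } x \in L \cap S_t, \\
    \os{x} & \text{otherwise.}
  \end{cases}
\]
Finally, we use (iii) to choose $z_*$ with $h_{z_*} \in S_M$. We set
$xR_M = \os{h_{z_*}}$ for $x \in S_M$, and $xR_M = Q$ for all other $x$.

\begin{lemma}
  \label{lem:counter}
  The relations $R_0,\dots,R_M$ have the following properties:
  \begin{enumerate}[label=(\alph*)]
    \item $S_t R_t = S_{t+1}$ for $1 \le t < M$, and $S_M R_M = \os{h_{z_*}}$.
    \item If $0 \le t \le M$ and $1 \le u < M$, then $S_u R_t \supseteq S_v$ for
      some $v \le u+1$.
    \item If $0 \le t \le M$ and $0 \le z < K$, then $C_z R_t \supseteq S_1$.
    \item There are only $\bigO{n^{5/2}}$ distinct relations among
      $R_0,\dots,R_M$.
  \end{enumerate}
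\end{lemma}
\begin{proof}
  Property (a) holds because $S_t$ and $S_{t+1}$ agree outside of $L$.

  Property (b) is clear for $t = 0$, and it is clear whenever $S_u R_t = Q$. The
  digits of $S_M$ have minimal cardinality in their blocks. Hence, $u < M$
  implies $S_u \not\subseteq S_M$ and $S_u R_M = Q$. Now let $1 \le t < M$, let
  $j$ and $L$ be as in the definition of $R_t$, and suppose that
  $S_u R_t \ne Q$. Then $S_u \cap L \subseteq S_t$ and
  \[
    S_u R_t = (S_{t+1} \cap L) \cup (S_u \setminus L).
  \]
  This is a counter value $S_v$ which agrees with $S_u$ on all blocks above
  $B_j$. If $S_u \cap B_j$ is a proper subset of $S_t \cap B_j$, then it comes
  later in the list of digits. Thus, the digit of $S_v$ in $B_j$ is not later
  than that of $S_u$. Since $S_v$ has the first digit in each lower block, we
  get $v \le u$. Otherwise, $S_u \cap B_j = S_t \cap B_j$. In the lower blocks,
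  the digits of $S_t$ are the last ones, and these are singletons. Therefore,
  $S_u \cap L = S_t \cap L$ and $v = u+1$.

  For (c), we can assume $t \ge 1$. By (i), the set $C_z$ contains a state of
  $B_{m+1} \setminus S_t$, and $R_t$ maps this state to $Q$.

  For (d), observe that for $1 \le t < M$ the relation $R_t$ is determined by
  $j$, by $S_t \cap B_j$ and by $S_t \cap B_{m+1}$. The number of such triples
  is at most $(m+1) \cdot 2^{b+1} \cdot 2^{K(K+1)} \in \bigO{n^{5/2}}$.
\end{proof}

\section{Selecting relations with two symbols}
\label{sec:two}

We keep the notation of Section~\ref{sec:counter}. The next goal is to merge all
relations $R_t$ into a single operation. The relation to be applied is encoded by
three arguments whose images are special sets, called selectors. A selector must
intersect $B_1,\dots,B_m$, since it might be used as an extra argument in the
sense of Lemma~\ref{lem:choice}. It must also be useless as a counter value.
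These requirements add states to the selector which do not encode any relation.
We let such states produce one of the outputs $h_z$, and we choose the selector
such that this output belongs to the next counter value anyway.

In each of the blocks $B_1,\dots,B_m$, we pick $K$ distinct states and number
them $0,\dots,K-1$. Let $P_z$ consist of $C_z$ and of the $m$ states with number
$z$. The sets $P_0,\dots,P_{K-1}$ are pairwise disjoint. Let
$Y = \os{y_0,\dots,y_{N-1}}$ be the set of all remaining states. Then
$C_* \subseteq Y$ and $N = n-K(K+m) \ge n/2$. The \emph{selectors} are the sets
\[
  T_i = P_{i \bmod K} \cup \os{y_i} \qquad \text{for } 0 \le i < N.
\]

We assign a relation $\rho(i,j,k)$ to each triple in $\os{0,\dots,N-1}^3$. For
$i < N-1$, the relation $\rho(i,i,i)$ is constant with value $T_{i+1}$. Every
other triple receives one of the relations $R_0,\dots,R_M$, subject to the
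following condition:
\begin{enumerate}[label=($*$)]
  \item For all $0 \le z < K$ and $0 \le t \le M$, there are indices
    $i \equiv j \equiv k \equiv z \pmod K$ with $\rho(i,j,k) = R_t$.
\end{enumerate}
Such an assignment exists by Lemma~\ref{lem:counter}\,(d). Indeed, for each $z$
there are at least $q^3-q$ non-diagonal triples with all entries congruent to
$z$, where $q = \lfloor N/K \rfloor \in \Omega(n/\sqrt{\log n})$.

Next, we define a set-valued operation $F$ with five arguments. We let
\[
  F(x,x',y_i,y_j,y_k) = \os{x,x'}\rho(i,j,k).
\]
If not all of $w_1,w_2,w_3$ are in $Y$, then we let
$F(x,x',w_1,w_2,w_3) = \os{h_z}$, where $P_z$ contains the first of these three
states which is not in $Y$.

A set of states is \emph{wide} if it intersects each of the blocks
$B_1,\dots,B_m$. Let $\nu(u) = j$ for $u \in B_j$ with $j \le m$, and let
$\nu(u) = 1$ for $u \in B_{m+1}$. The map $\varphi(u,v) = (\nu(u),\nu(v))$ takes
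all $m^2 \ge n$ values on every product of two wide sets. Thus,
Lemma~\ref{lem:choice} provides an operation $g$ of rank $2$ and an operation $f$
of rank $7$ such that
\begin{align*}
  g(U,V) &= T_0, \\
  f(X,X',W_1,W_2,W_3,U,V) &=
  \bigcup_{x \in X \times X' \times W_1 \times W_2 \times W_3} F(x)
\end{align*}
whenever $U$ and $V$ are wide. Let $\autA_n$ be the automaton with the two
operations $f$ and $g$.

\begin{lemma}
  \label{lem:sync}
  The automaton $\autA_n$ is synchronizing.
\end{lemma}
\begin{proof}
  Each selector contains exactly one state of $Y$. For
  $i \equiv j \equiv k \equiv z \pmod K$ and non-empty $X$, we therefore have
  \begin{equation}
    \label{eq:select}
    f(X,X,T_i,T_j,T_k,Q,Q) = X\rho(i,j,k) \cup \os{h_z}.
  \end{equation}
  The selector $T_0$ is the image of $g(\square,\square)$. If $T_i$ is the image
  of a term and $i < N-1$, then so is $T_{i+1}$. This follows
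  from~\eqref{eq:select} with $X = Q$ and $j = k = i$, because
  $h_z \in C_{(z+1) \bmod K} \subseteq T_{i+1}$. Hence, all selectors are images
  of terms.

  Let $S_0 = Q$ and suppose that $S_t$ is the image of a term for some
  $0 \le t < M$. By (iii), there is a $z$ with $h_z \in S_{t+1}$. We use ($*$)
  to select $R_t$ with indices congruent to $z$. Then~\eqref{eq:select} and
  Lemma~\ref{lem:counter}\,(a) show that $S_{t+1}$ is the image of a term. In
  the same way, selecting $R_M$ with indices congruent to $z_*$ turns $S_M$ into
  the singleton $\os{h_{z_*}}$.
\end{proof}

For the lower bound, we measure the progress of a set $X \subseteq Q$ by its
\emph{level}. If $X$ contains a selector, its level is $0$. Otherwise, its level
is the least $t \ge 1$ with $S_t \subseteq X$, and it is infinite if there is no
such $t$. In particular, $Q$ has level $0$ and singletons have infinite level.
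Every set of finite level is wide. By (ii) and $C_* \subseteq Y$, every set of
finite level also intersects $Y$.

\begin{lemma}
  \label{lem:level}
  Let $X,X',W_1,W_2,W_3,U,V$ be sets of finite level, and let $\ell$ be the
  minimum of the levels of $X$ and $X'$. Then $g(U,V)$ has level $0$. If
  $\ell < M$, then the level of $f(X,X',W_1,W_2,W_3,U,V)$ is at most $\ell+1$.
\end{lemma}
\begin{proof}
  Since $U$ and $V$ are wide, we have $g(U,V) = T_0$. For the second claim, we
  can assume by symmetry that $X$ has level $\ell$. Choose $y_i \in W_1$,
  $y_j \in W_2$ and $y_k \in W_3$, and let $R = \rho(i,j,k)$. The set in question
  contains $XR$, so it suffices to bound the level of $XR$.

  If $R$ is constant with a selector as its value, then $XR$ has level $0$.
  Otherwise, $R = R_t$ for some $t$. If $\ell = 0$, then $X$ contains some
  $C_z$, and $XR$ has level at most $1$ by Lemma~\ref{lem:counter}\,(c). If
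  $\ell \ge 1$, then $X$ contains $S_\ell$, and $XR$ has level at most $\ell+1$
  by Lemma~\ref{lem:counter}\,(b).
\end{proof}

Combining these lemmas gives our main theorem.

\begin{theorem}
  \label{thm:two}
  For every sufficiently large $n$, there is a synchronizing automaton with $n$
  states, one symbol of rank $2$ and one symbol of rank $7$ such that every
  synchronizing term has height greater than $M$ and more than $2^M$ leaves,
  where $M \ge (1-\bigO{1/\log n}) \cdot 2^n$.
\end{theorem}
\begin{proof}
  We use $\autA_n$, which is synchronizing by Lemma~\ref{lem:sync}. The bound on
  $M$ is Lemma~\ref{lem:many}. The level of a term is the level of its image. We
  call a term \emph{tame} if all of its subterms, including the term itself,
  have finite level.

  We claim that a tame term of level $\ell$ has height at least $\ell$ and at
  least $2^\ell$ leaves. This is trivial for $\ell = 0$. If $\ell \ge 1$, then
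  Lemma~\ref{lem:level} shows that the term has the form $f(t,t',\dots)$, and
  that both $t$ and $t'$ have level at least $\ell-1$. Thus, the claim follows
  by induction on the structure of the term.

  A synchronizing term is not tame. Among its subterms which are not tame,
  choose one of minimal height. This subterm has infinite level, and all of its
  proper subterms are tame. By Lemma~\ref{lem:level}, it has the form
  $f(t,t',\dots)$ where both $t$ and $t'$ have level $M$. By the claim, it has
  height at least $M+1$ and at least $2^{M+1}$ leaves.
\end{proof}

Proposition~\ref{prop:upper} shows that the height in Theorem~\ref{thm:two} is
optimal up to a factor of $1+o(1)$, and that the number of symbols cannot be
reduced. It also yields a synchronizing term with at most $7^{2^n}$ leaves. Over
this alphabet, the worst-case size of a smallest synchronizing term is therefore
$2^{\Theta(2^n)}$.

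\section{Symbols of rank at most two}
\label{sec:binary}

A binary symbol has no room for the additional arguments of the previous
section. Instead, we store the counter on a cyclic tape and process one bit at a
time. The position on the tape is tracked by two cycles of coprime lengths,
which costs $\bigO{\sqrt{n}}$ states.

Let $n \ge 14$, let $p$ be maximal with $p(p+1)+2p+4 \le n$, and let
$m = p(p+1)$. Then $p \ge 2$ and $m \ge n-4\sqrt{n}-7$. The states are the
\emph{cells} $c_0,\dots,c_{m-1}$, the \emph{markers} $a_0,\dots,a_{p-1}$ and
$a'_0,\dots,a'_p$, the three \emph{modes} $\mF$, $\mB$, $\mK$, and some unused
states which bring the total to $n$. The indices of $c$, $a$ and $a'$ are taken
modulo $m$, $p$ and $p+1$, respectively. For a mode $\mu$, a position
$0 \le k < m$ and a set $W \subseteq \os{0,\dots,m-1}$, we define the
\emph{configuration}
\[
  [\mu,k,W] = \os{\mu, a_k, a'_k} \cup \os{c_{j-k} \mid j \in W}.
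\]
By the Chinese remainder theorem, the two markers determine $k$. The cell $c_0$
is present if and only if $k \in W$.

Table~\ref{tab:moves} lists six \emph{moves} on configurations, where $k+1$ is
taken modulo $m$. Each move has a set of \emph{forbidden} states, and it is
applicable to a configuration if and only if the configuration contains none of
them. The unused states are forbidden for all moves.

\begin{table}[ht]
  \centering
  \begin{tabular}{llll}
    \toprule
    move & from & to & forbidden states \\
    \midrule
    fill & $[\mF,k,W]$ & $[\mF,k+1,W \cup \os{k}]$ & $\mB$, $\mK$ \\
    borrow & $[\mB,k,W]$, $k \notin W$ & $[\mB,k+1,W \cup \os{k}]$ & $\mF$, $\mK$, $c_0$ \\
    clear & $[\mB,k,W]$ & $[\mK,k+1,W \setminus \os{k}]$ & $\mF$, $\mK$ \\
    keep & $[\mK,k,W]$ & $[\mK,k+1,W]$ & $\mF$, $\mB$ \\
    restart & $[\mu,0,W]$ & $[\mB,0,W]$ & $a_i$, $a'_i$ for $i \ne 0$ \\
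    stop & $[\mK,k,\emptyset]$ & $\os{\mK}$ & $\mF$, $\mB$, all cells \\
    \bottomrule
  \end{tabular}
  \caption{The moves of the counter}
  \label{tab:moves}
\end{table}

Each move is induced by sending every state which is not forbidden to one or two
states. The first four moves send $a_i$ to $a_{i+1}$, $a'_i$ to $a'_{i+1}$, $c_j$
to $c_{j-1}$, and the mode to the new mode. There are two modifications: fill and
borrow additionally send the mode to $c_{m-1}$, and clear sends $c_0$ to $\mK$
instead of $c_{m-1}$. The move restart sends all modes to $\mB$ and fixes the
other states. The move stop sends every state which is not forbidden to $\mK$.

For each move, we introduce a binary operation $f$. If $x$ is forbidden, then
$f(x,u) = u$. Otherwise, $x$ is sent to $\os{x_1,x_2}$, possibly with
$x_1 = x_2$. We then let $f(x,u) = x_1$ if $u$ is one of the markers $a_i$, and
$f(x,u) = x_2$ if not. Suppose that $\gamma$ is a configuration and that $U$
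contains a configuration. If the move is applicable to $\gamma$, then
$f(\gamma,U)$ is its result. If it is not applicable, then
$f(\gamma,U) \supseteq U$.

The last operation is unary. It sends every $a_i$ to $a_1$, every $a'_i$ to
$a'_1$, and all other states to $\mF$. Hence, it maps every set which contains a
configuration to $[\mF,1,\emptyset]$.

The progress of the counter is measured by the potential
\begin{align*}
  \Phi([\mK,k,W]) &= \val(W), \\
  \Phi([\mB,k,W]) &= \val(W)-2^k, \\
  \Phi([\mF,k,W]) &=
  \begin{cases}
    \val(W \cup \os{k,\dots,m-1}) & \text{if } k \ge 1, \\
    \val(W) & \text{if } k = 0.
  \end{cases}
\end{align*}

\begin{lemma}
  \label{lem:potential}
  Every move other than stop decreases the potential by at most $1$. The move
  stop is only applicable to configurations of potential $0$.
\end{lemma}
\begin{proof}
  The move fill preserves the potential if $k \ge 1$, and it raises it to the
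  maximum $2^m-1$ if $k = 0$. For borrow and $k < m-1$, the new potential is
  $\val(W)+2^k-2^{k+1}$, which equals the old one. For $k = m-1$, it is
  $\val(W)+2^{m-1}-1$, which is larger. After clear, the potential is at least
  $\val(W)-2^k$, and keep does not change it. The move restart decreases the
  potential by $1$ in the modes $\mF$ and $\mK$, and it preserves it in the mode
  $\mB$. Finally, $\Phi([\mK,k,\emptyset]) = 0$.
\end{proof}

\begin{theorem}
  \label{thm:binary}
  For every $n \ge 14$, there is a synchronizing automaton with $n$ states, one
  unary symbol and six binary symbols whose reset threshold is at least
  $2^{n-4\sqrt{n}-8}$.
\end{theorem}
\begin{proof}
  We first show that the above automaton is synchronizing, using $\square$ as the
  second argument of every binary symbol. The unary symbol, followed by $m-1$
  applications of fill, yields $[\mF,0,\os{1,\dots,m-1}]$. From a configuration
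  $[\mu,0,W]$ with $W \ne \emptyset$, we apply restart, then borrow until the
  position is $\min W$, then clear, and then keep until the position is $0$. The
  result is $[\mK,0,W']$ with $\val(W') = \val(W)-1$. By repeating this, we reach
  $[\mK,0,\emptyset]$, and stop produces a singleton.

  For the lower bound, we show by induction on $h \le 2^m-2$ that the image of
  every term of height at most $h$ contains a configuration of potential at
  least $2^m-2-h$. The image of $\square$ contains $[\mF,1,\emptyset]$, which has
  potential $2^m-2$. By the induction hypothesis, the same holds for every term
  with the unary symbol at its root. Now consider a term $f(t,t')$. The images of
  $t$ and $t'$ contain configurations $\gamma$ and $\gamma'$, respectively, of
  potential at least $2^m-1-h \ge 1$. If the move belonging to $f$ is not
  applicable to $\gamma$, then the image of $f(t,t')$ contains $\gamma'$.
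  Otherwise, Lemma~\ref{lem:potential} shows that the move is not stop, and that
  the image contains a configuration of potential at least $\Phi(\gamma)-1$.

  Configurations have at least three elements. Hence, the reset threshold is at
  least $2^m-1 \ge 2^{m-1} \ge 2^{n-4\sqrt{n}-8}$.
\end{proof}

\section{Summary and Outlook}

The maximal reset threshold of a tree automaton with $n$ states is exactly
$2^n-n-1$. Asymptotically, this value is already reached over a fixed alphabet
with two symbols, and the base $2$ is reached over a fixed alphabet of unary and
binary symbols.

Two finer questions remain. We do not know whether a fixed alphabet with symbols
of rank at most two admits reset thresholds in $\Omega(2^n)$. We also do not know
whether some fixed alphabet attains $2^n-n-1$ exactly for all large $n$. This
would require a different idea, because the supersets of our selectors can never
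serve as counter values.

\begin{thebibliography}{10}

\bibitem{BlazejEtAl23}
V.~Bla\v{z}ej, J.~Janou\v{s}ek, and \v{S}.~Plach\'y.
\newblock On the smallest synchronizing terms of finite tree automata.
\newblock In {\em CIAA 2023, Proceedings}, LNCS. Springer, 2023.

\bibitem{BondtDonZantema19}
M.~de~Bondt, H.~Don, and H.~Zantema.
\newblock Lower bounds for synchronizing word lengths in partial automata.
\newblock {\em Int. J. Found. Comput. Sci.}, 30(1):29--60, 2019.

\bibitem{Cerny64}
J.~\v{C}ern\'y.
\newblock Pozn\'amka k homog\'ennym experimentom s kone\v{c}n\'ymi automatmi.
\newblock {\em Matematicko-fyzik\'alny \v{c}asopis}, 14(3):208--216, 1964.

\bibitem{Davenport35}
H.~Davenport.
\newblock On the addition of residue classes.
\newblock {\em J. London Math. Soc.}, 10:30--32, 1935.

\bibitem{Frankl82}
P.~Frankl.
\newblock An extremal problem for two families of sets.
\newblock {\em European J. Combin.}, 3:125--127, 1982.

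\bibitem{HerrmannMoerbitz26}
L.~Herrmann and R.~M\"orbitz.
\newblock On smallest synchronizing terms over constant alphabets.
\newblock arXiv:2609.01184, 2026.

\bibitem{Pin83}
J.-\'E. Pin.
\newblock On two combinatorial problems arising from automata theory.
\newblock {\em Ann. Discrete Math.}, 17:535--548, 1983.

\bibitem{PlachyJanousek20}
\v{S}.~Plach\'y and J.~Janou\v{s}ek.
\newblock On synchronizing tree automata and their work-optimal parallel run,
  usable for parallel tree pattern matching.
\newblock In {\em SOFSEM 2020, Proceedings}, LNCS. Springer, 2020.

\bibitem{Rystsov80}
I.~K. Rystsov.
\newblock Asymptotic estimate of the length of a diagnostic word for a finite
  automaton.
\newblock {\em Cybernetics}, 16(2):194--198, 1980.

\bibitem{Ryzhikov24}
A.~Ryzhikov.
\newblock On shortest products for nonnegative matrix mortality.
\newblock In {\em RP 2024, Proceedings}, LNCS. Springer, 2024.

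\bibitem{Szykula26}
M.~Szyku{\l}a.
\newblock Synchronizing automata: Open problems.
\newblock In {\em AFL 2026, Proceedings}, volume 451 of {\em EPTCS}, pages
  33--47, 2026.
\newblock arXiv:2608.24245.

\end{thebibliography}

\end{document}
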